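\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\OPS}{\mathsf{OPS}}
\newcommand{\HS}{\mathrm{HS}}
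\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\tA}{\widetilde{\mathcal A}}

\title{Minimax Rates for Learning Pseudo-Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for learning a pseudo-differential operator of
order $r$ on a closed manifold from $N$ noisy Gaussian input--output pairs, in
every operator norm $H^t\to H^{-t'}$ with $t+t'>r$. There are four regimes, and
in each the upper bound is shown to be sharp, including its logarithmic factors.
The rate improves the wavelet--Galerkin bound of Chen and Sanz-Alonso by a power
of $N$ whenever that bound is nonparametric, and by a power of $\log N$
otherwise. For self-adjoint coercive operators, one estimator attains all the
rates without knowing the order, the covariances, or the norm. We also find the
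rates without ellipticity or symmetry, and show that classical operators,
including Green's operators, can always be learned at the rate $N^{-1/2+\eta}$,
for any $\eta>0$, even in the energy norm.
\end{abstract}

\section{Introduction}

A basic model in operator learning is that of an unknown linear operator $\A$
observed through
\begin{equation}\label{eq:model}
f_i=\A u_i+w_i,\qquad 1\le i\le N,
\end{equation}
where the inputs $u_i$ and the errors $w_i$ are independent Gaussian fields on a
closed $n$-dimensional manifold, with covariances of orders $-2r_1$ and $-2r_2$.
When $\A$ is a self-adjoint coercive pseudo-differential operator (PDO) of order
$r$, Chen and Sanz-Alonso \cite[Theorem 5.1]{CS1} estimate it in the norm of
$H^t\to H^{-t'}$ with error $N^{-1/(2+\rho)}\log^{3/2}N$. Their exponent
$\rho\ge0$ depends on a choice of wavelets. In the limit of arbitrarily smooth
wavelets, the polynomial part of their rate tends to
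\begin{equation}\label{eq:old}
N^{-\min\left\{\frac12,\ \frac{t+t'-r}{(2(r_1-r_2-r))_+}\right\}},
\end{equation}
and they give a heuristic argument that \eqref{eq:old} is optimal
\cite[Remark 5.3]{CS1}.

We show that the minimax rate is instead
\begin{equation}\label{eq:new}
N^{-\min\left\{\frac12,\ \frac{t+t'-r}{(2(r_1-r_2-r)-n)_+}\right\}}.
\end{equation}
This holds up to constants when the exponent is less than $1/2$. When it equals
$1/2$, we determine when a subpolynomial correction is needed and how large it
must be. The gain comes from smoothness of the symbol. At frequency $2^j$ the
wavelet matrix of $\A$ has about $2^{jn}$ significant entries, but these are all
described by one smooth function on a fixed compact set. Estimating that
function increases the effective sample size from $N$ to $N2^{jn}$.

\subsection{Main Contributions and Outline}
\begin{itemize}
\item \textbf{Faster rates from one adaptive estimator.}
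Theorem~\ref{thm:upper} improves \cite[Theorem 5.1]{CS1} for all parameter
values, under weaker assumptions. The estimator uses only the manifold, the
data, and the confidence level. This answers the question of adaptation to
$r,r_1,r_2$ raised in \cite[Sections 2.2 and 7]{CS1}.
\item \textbf{Matching lower bounds.}
Theorem~\ref{thm:lower} shows that none of our rates can be improved, even by
estimators that know all the parameters and both covariances.
\item \textbf{General and classical operators.}
Theorem~\ref{thm:general} gives the sharp rates without ellipticity or symmetry.
Theorem~\ref{thm:classical} shows that the exponent is always $1/2$ for classical
operators, including at the endpoint $t+t'=r$.
\end{itemize}
Sections~\ref{sec:setup} and~\ref{sec:symbol} set up the problem and turn it into
a regression for the symbol. Section~\ref{sec:estimator} constructs the
estimator. Sections~\ref{sec:upper}--\ref{sec:ext} contain the main results, and
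Section~\ref{sec:conclusion} lists some remaining questions. Auxiliary results
are proved in the appendices.

\subsection{Related Work}

\paragraph{Operator learning}
The closest work is \cite{CS1}, from which we take the model and the loss. Our
first stage uses its nested-support idea: regress on more input modes than are
retained. Diagonalizable operators are studied in \cite{dH}, and Hilbert--Schmidt
operators in \cite{Jin}. For balls of bounded operators between two Sobolev
spaces, \cite{CS2} finds the minimax rate up to logarithms, and \cite{CLS}
attains it adaptively by a Bayesian method. These results do not use the symbol;
applied to a PDO, they give an exponent no larger than that in \eqref{eq:old}
(see \cite[Section 3.2]{CS2}). Our subpolynomial lower bounds apply Assouad's
method to thin strips of a matrix, as is done in \cite{CS2}.

\paragraph{Symbol methods}
Expanding dyadic pieces of a symbol in Fourier series goes back to Coifman and
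Meyer \cite{CoM}. Demanet and Ying \cite{DY} use short symbol expansions for
computation. Chiu and Demanet \cite{CD} fit such expansions by least squares to
the action of a matrix on random vectors, and analyze the conditioning of this
\emph{matrix probing}. Our second stage is a noisy, multiscale form of matrix
probing. Caro and Mero\~no \cite{CM} study recovery of the homogeneous terms of a
classical symbol from chosen wave packets in white noise. We also use soft
thresholding \cite{DJ}, a selection rule in the style of Lepskii \cite{Lep}, and
Richardson extrapolation.

\subsection{Notation}
Let $\M$ be a smooth closed connected Riemannian manifold of dimension $n$. Put
$\Lambda=(I-\Delta_\M)^{1/2}$ and $\|v\|_{H^t}=\|\Lambda^tv\|_{L^2}$. We write
\[
\|G\|_{t,t'}:=\|G\|_{H^t\to H^{-t'}}=\|\Lambda^{-t'}G\Lambda^{-t}\|,
\qquad\text{so that}\qquad \|G^*\|_{t,t'}=\|G\|_{t',t}.
\]
Unmarked norms are Hilbert space norms or the induced operator norms. We set
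$(x\otimes y)v=\langle v,y\rangle x$, $\jb y=(1+|y|^2)^{1/2}$,
$y_+=\max\{y,0\}$, and $y/0=\infty$ for $y>0$. For positive operators, $\asymp$
compares quadratic forms. Constants may depend on $\M$, the operator class, the
constants in Assumption~\ref{ass}, and all fixed exponents. They never depend on
$N$, $\delta$, the scale and coefficient indices, or the particular member of
the class. By $O(\eps^\infty)$ we mean $O(\eps^K)$ for every $K$.

\section{Problem Setup}\label{sec:setup}

\subsection{Pseudo-Differential Operators}
The Fr\'echet space $\OPS^r(\M)$ consists of the operators whose kernels are
smooth off the diagonal and whose local symbols satisfy
$|\partial_x^{\mathbf k}\partial_\xi^{\mathbf l}\mathsf a(x,\xi)|
\le C_{\mathbf k,\mathbf l}\jb\xi^{r-|\mathbf l|}$ for all multi-indices. The
space $\OPS^r_{\rm cl}(\M)$ of classical operators consists of those whose
symbols have an asymptotic expansion in terms homogeneous in $\xi$ of degrees
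$r,r-1,\dots$. Its seminorms also control these terms and the remainders.

\begin{definition}[Operator classes]
A \emph{bounded class} is a bounded subset $\B\subset\OPS^r(\M)$ consisting of
real operators. It is an \emph{elliptic class} if its members are self-adjoint
and satisfy $\langle\A v,v\rangle\ge c\|v\|_{H^{r/2}}^2$ with a common $c>0$. It
is a \emph{classical class} if it is bounded in $\OPS^r_{\rm cl}(\M)$.
\end{definition}

We use two standard facts. First, a bounded class is uniformly bounded from
$H^t$ to $H^{t-r}$ for each $t$, and localization and transposition preserve
boundedness in $\OPS^r$ and in $\OPS^r_{\rm cl}$ \cite[Chapter II]{Tay}. Second,
if $m$ ranges over functions on $\R$ with $|m^{(k)}(y)|\le C_k\jb y^{r-k}$ for
all $k$, then $m(\Lambda)$ ranges over a bounded subset of $\OPS^r(\M)$; see
\cite{Str} and \cite[Chapter XII]{Tay}.

\subsection{Operator Learning}

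\begin{assumption}[Inputs and noise]\label{ass}
In \eqref{eq:model}, the $u_i$ and the $w_i$ are mutually independent copies of
centered Gaussian random distributions $u$ and $w$. For some $r_1,r_2\ge0$ and
all real $v\in C^\infty(\M)$,
\[
\E\langle u,v\rangle^2\asymp\|v\|_{H^{-r_1}}^2,\qquad
\E\langle w,v\rangle^2\asymp\|v\|_{H^{-r_2}}^2 .
\]
\end{assumption}

This assumption is in force throughout. It is implied by
\cite[Assumption 2.1]{CS1}, under which $\{\A\}$ is also an elliptic class. We
allow white noise, and the covariances need not be pseudo-differential.

Fix $0<\delta\le1/8$. The minimax error over $\B$ at confidence $1-\delta$ is
\[
\mathfrak R_{N,\delta}(\B):=\inf\Big\{R:\ \text{some estimator satisfies }
\sup_{\A\in\B}\mathbb P_\A\big(\|\hA-\A\|_{t,t'}>R\big)\le\delta\Big\}.
\]
Our results are expressed through
\begin{equation}\label{eq:param}
\eps:=\sqrt{\frac{\log(1/\delta)}N},\qquad s:=t+t'-r,\qquad
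\beta:=r_1-r_2-r-\frac n2 .
\end{equation}

\section{Symbol Formulation of Operator Learning}\label{sec:symbol}

We describe $\A$ by its matrix at low frequencies and by its symbol at high
frequencies.

\subsection{Spectral Blocks}
Let $(e_k)_{k\ge1}$ be a real orthonormal basis with $\Lambda e_k=\lambda_ke_k$
and $1=\lambda_1\le\lambda_2\le\cdots$. Weyl's law gives
$\lambda_k\asymp k^{1/n}$. In particular,
$\E\|u\|_{H^{-n}}^2\lesssim\sum_kk^{-2}<\infty$, and likewise for $w$. For
$j\ge0$, let $\Pi_j$ project onto the $e_k$ with $2^{jn}\le k<2^{(j+1)n}$; for
these indices $\lambda_k\asymp2^j$. Put $E_j=\sum_{l\le j}\Pi_l$, $E_{-1}=0$, and
$D_j=\operatorname{rank}E_j=2^{(j+1)n}-1$. For $t\in\R$ and $K\ge0$,
\begin{equation}\label{eq:JB}
\|E_j\|_{H^t\to H^{t+K}}\lesssim2^{jK},\qquad
\|I-E_j\|_{H^{t+K}\to H^t}\lesssim2^{-jK}.
\end{equation}
We call $E_\ell GE_\ell$ the \emph{head} of an operator $G$, and
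$G^{>\ell}:=G-E_\ell GE_\ell$ its \emph{tail}.

\subsection{Cells and Symbol Coefficients}
Choose finitely many charts with image $\R^n$ and real smooth functions $\chi$,
each supported in the cube $(-1,1)^n$ of its chart, with $\sum\chi^2=1$. Choose
also a Littlewood--Paley partition
\[
1=\phi(\xi)+\sum_{j\ge1}\sum_\varphi\varphi(2^{-j}\xi).
\]
Here $\phi\in C_c^\infty(\R^n)$, and each of the finitely many smooth functions
$\varphi$ is supported in the interior of a closed cube $Q$ with $0\notin Q$. A
\emph{cell} $\alpha$ is a pair $(\chi,\varphi)$, together with its chart and its
cube. We omit $\alpha$ when it is fixed.

Let $(h_q)_{q\in\Z^n}$ be the orthonormal Fourier basis of $L^2(Q)$, extended by
zero, and let $\F$ be the unitary Fourier transform in the chart. Fix a real
$\omega\in C_c^\infty((-4,4)^n)$ equal to one on $[-\pi,\pi]^n$. For $j\ge1$ and
$\mu=(p,q)\in\Z^{2n}$, define
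\[
Y_jv=\varphi(2^{-j}\cdot)\,\F(\chi v),\qquad
T_{j\mu}v=h_q(2^{-j}\cdot)\,\F(e^{\ii p\cdot x}\omega v),\qquad
Sy=\chi\,\F^{-1}y .
\]
Both $Y_j$ and $T_{j\mu}$ take values in $\cH_j:=L^2(2^jQ)$. By construction,
\begin{equation}\label{eq:resolution}
I=S_0+\sum_{j\ge1}\sum_\alpha S^\alpha Y_j^\alpha,
\end{equation}
where $S_0=\sum_\chi\chi\F^{-1}\phi\F\chi$ is smoothing. The next proposition,
proved in Appendix~\ref{app:A}, shows that regressing $Y_jf_i$ on the
$T_{j\mu}u_i$ is a stable problem with rapidly decreasing coefficients.

\begin{proposition}[Properties of the symbol regression]\label{prop:symbol}
Let $\A$ belong to a bounded class. The following hold for all $t,t'\in\R$ and
$K\ge0$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Mapping bounds.} We have
$\|S\|_{\cH_j\to H^{-t'}}\lesssim2^{-jt'}$ and
$\|T_{j\mu}\|_{H^t\to\cH_j}\lesssim\jb\mu^{|t|}2^{-jt}$.
\item \textbf{Expansion.} There is a decomposition
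$Y_j\A=\sum_\mu c_{j\mu}T_{j\mu}+R_j$, independent of $t$ and $K$, with
$|c_{j\mu}|\lesssim2^{jr}\jb\mu^{-K}$ and
$\|R_j\|_{H^t\to\cH_j}\lesssim2^{-jK}$.
\item \textbf{Design.} We have
$\E\|T_{j\mu}u\|^2\lesssim\jb\mu^{2r_1}2^{j(n-2r_1)}$. For every complex sequence
$(d_\mu)$ supported in $|\mu|_\infty\le2^j$,
\[
\E\Big\|\sum_\mu d_\mu T_{j\mu}u\Big\|^2\gtrsim2^{j(n-2r_1)}\sum_\mu|d_\mu|^2 .
\]
\item \textbf{Noise.} For $y\in\cH_j$, we have
$\E|\langle Y_jw,y\rangle|^2\lesssim2^{-2jr_2}\|y\|^2$.
\end{enumerate}
\end{proposition}

The factor $2^{jn}$ in (iii) accounts for the difference between \eqref{eq:old}
and \eqref{eq:new}.

\section{Construction of the Estimator}\label{sec:estimator}

Set
\begin{equation}\label{eq:L}
L:=\Big\lfloor\frac{\log_2(1/\eps)}{2n}\Big\rfloor,\qquad\text{so that}\qquad
2^{2nL}\asymp\eps^{-1}\le\sqrt N .
\end{equation}
If some quantity below is undefined, put $\hA=0$. This does not occur on the
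event used in the proofs.

\subsection{First Stage: Low-Frequency Regression}
Regress $E_Lf_i$ on $v_i:=E_{2L}u_i$:
\begin{gather*}
\Gamma:=\Big(\frac1N\sum_iv_i\otimes v_i\Big)^{-1},\qquad
B:=\Big(\frac1N\sum_iE_Lf_i\otimes v_i\Big)\Gamma,\\
\widehat\Sigma:=\frac1{N-D_{2L}}\sum_i(E_Lf_i-Bv_i)\otimes(E_Lf_i-Bv_i).
\end{gather*}
For $0\le j\le L$, put $\Gamma_j=E_j\Gamma E_j$ and
$\widehat\Sigma_j=\Pi_j\widehat\Sigma\Pi_j$. Inverses are taken on the ranges of
the corresponding projections. Define a studentized norm of the $j$th block row,
and its tolerance, by
\[
|G|_j:=\big\|\widehat\Sigma_j^{-1/2}\,\Pi_jGE_j\,\Gamma_j^{-1/2}\big\|,\qquad
\tau_j:=8\eps\sqrt{D_j}.
\]
Let $j_1$ be the largest $j\in\{1,\dots,L\}$ with $|B|_j\ge2\tau_j$. Define
$\widehat\beta$ and the noise levels $\sigma_j$, $j\ge1$, by
\begin{equation}\label{eq:pilot}
|B|_{j_1}=2^{-j_1(\widehat\beta+n/2)},\qquad
\sigma_j:=\eps\,2^{-jn/2}\big(\|\widehat\Sigma_L\|\,\|\Gamma_L\|\big)^{j/(2L)}.
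\end{equation}

\subsection{Second Stage: Symbol Regression}
Let $I_j=\{\mu\in\Z^{2n}:|\mu|_\infty\le2^{\min\{j,L\}}\}$. For each cell and
$1\le j\le L^2$, let $(\check c_{j\mu})_{\mu\in I_j}$ minimize
\[
\sum_{i=1}^N\Big\|Y_jf_i-\sum_{\mu\in I_j}d_\mu T_{j\mu}u_i\Big\|^2
\quad\text{over }d\in\mathbb C^{I_j}.
\]
Retain the scales in $\cK:=\{1\le j\le L^2:\eps2^{j\widehat\beta}\le1\}$ and apply
soft thresholding:
\[
\widehat c_{j\mu}:=\check c_{j\mu}
\Big(1-\frac{\sigma_j\jb\mu}{|\check c_{j\mu}|}\Big)_+
\quad\text{if }j\in\cK,\ \mu\in I_j,\qquad
\widehat c_{j\mu}:=0\quad\text{otherwise}.
\]
Let $\tA$ be the self-adjoint part of the real operator
\begin{equation}\label{eq:synthesis}
v\longmapsto\operatorname{Re}\sum_{j,\alpha,\mu}
\widehat c^{\,\alpha}_{j\mu}\,S^\alpha T^\alpha_{j\mu}v .
\end{equation}

\subsection{Third Stage: Combination}
As in \cite{CS1}, we symmetrize $B$ using the side of the diagonal with the
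smaller variance:
\[
\bar B:=\sum_{l<j\le L}(\Pi_jB\Pi_l+\Pi_lB^*\Pi_j)
+\frac12\sum_{j\le L}\Pi_j(B+B^*)\Pi_j .
\]
Let $\widehat\ell$ be the largest $j\in\{0,\dots,L\}$ with $|\tA-B|_j>2\tau_j$,
or $-1$ if there is none. The estimator is
\begin{equation}\label{eq:estimator}
\hA:=\tA+E_{\widehat\ell}\,(\bar B-\tA)\,E_{\widehat\ell}.
\end{equation}
It does not depend on $r,r_1,r_2,t,t'$, the covariances, or the operator class.

\section{Convergence Rates for Operator Learning}\label{sec:upper}

\subsection{First Main Result}
In addition to \eqref{eq:param}, define
\[
a:=\frac n2-r_2-\min\{t,t'\},\qquad b:=r_1-r_2+\frac n2-t-t'=\beta+n-s .
\]

\begin{theorem}\label{thm:upper}
Let $\B$ be an elliptic class, let $t+t'>r$, and let $\eta>0$. There is a constant
$C$ such that, if $N\ge C\log(1/\delta)$ and $\A\in\B$, the estimator
\eqref{eq:estimator} satisfies, with probability at least $1-\delta$,
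\[
\|\hA-\A\|_{H^t\to H^{-t'}}\le C\cdot
\left\{\begin{array}{lll}
\eps^{s/\beta}&\text{if }s<\beta,&\mathrm{(I)}\\[2pt]
\eps&\text{if }a<0\text{ and }b\le0,&\mathrm{(II)}\\[2pt]
\eps\sqrt{\log(1/\eps)}&\text{if }a=0\text{ and }b\le0,&\mathrm{(III)}\\[2pt]
\eps^{1-\eta}&\text{if }s\ge\beta\text{ and }\max\{a,b\}>0.&\mathrm{(IV)}
\end{array}\right.
\]
\end{theorem}

Since $b\le0$ implies $s>\beta$, the four regimes are disjoint and exhaustive.

\begin{remark}[Comparison with the wavelet--Galerkin rate]
The exponent in \cite[Theorem 5.1]{CS1} satisfies $2+\rho\ge(2\beta+n)/s$. In
regime (I), therefore, $1/(2+\rho)\le s/(2\beta+n)<s/(2\beta)$. In the other
regimes our exponent is $1/2$ or arbitrarily close to it. Thus the improvement is
a power of $N$ whenever $\rho>0$. The case $\rho=0$ is the case $a\le0$,
$b\le-n/2$. There we remove the factor $\log^{3/2}N$ if $a<0$, and reduce it to
$\log^{1/2}N$ if $a=0$. We also replace the condition $t,t'>r/2$ by $t+t'>r$.
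Unlike the estimator in \cite{CS1}, ours takes $\delta$ as an input.

The heuristic behind \eqref{eq:old} changes a single diagonal wavelet entry at
scale $j$ by about $2^{jr}$. Such a perturbation has a symbol that varies in $x$
on the scale $2^{-j}$, so these perturbations do not stay in a bounded class.
\end{remark}

\subsection{Proof of Theorem \ref{thm:upper}}
We split the error into a head with few modes and a tail.
Proposition~\ref{prop:coarse} controls the first stage, and
Proposition~\ref{prop:tail} controls the tail of the second. Both are stated after
the proof and proved in Appendix~\ref{app:B}. We use the deterministic row norm
\[
[G]_j:=2^{jr_2}\|\Pi_jGE_j\Lambda^{-r_1}\|.
\]
The condition $N\ge C\log(1/\delta)$ lets us take $\eps$ as small as needed.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Work on the event of Proposition~\ref{prop:tail}. Fix $\kappa\in(0,1)$, to be
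chosen below, and put $\ell=\lceil\kappa L\rceil$. Then
$2^{-\ell n}\asymp\eps^{\kappa/2}$.

\smallskip\noindent\textbf{Step 1: $\widehat\ell\le\ell$.}
Choose $t_1$ with $s_1:=r_1+t_1-r>\max\{\beta,0\}$, and let $\ell<j\le L$. Since
$\Pi_jG=\Pi_jG^{>j-1}$ for any $G$, Proposition~\ref{prop:tail} with indices
$(r_1,t_1)$ and $\theta=\kappa/4$ gives
\[
[\tA-\A]_j\lesssim2^{j(r_2+t_1)}\,\eps^{1-\kappa/4}\,2^{-j(s_1-\beta)}
=\eps^{1-\kappa/4}2^{-jn/2}\lesssim\eps^{\kappa/4}\tau_j .
\]
For small $\eps$, Proposition~\ref{prop:coarse}(i) yields $|\tA-\A|_j\le\tau_j$
and then $|\tA-B|_j\le2\tau_j$. Hence $\widehat\ell\le\ell$. With $G:=\hA-\A$, it
follows that
\begin{equation}\label{eq:split}
G=E_\ell GE_\ell+(\tA-\A)^{>\ell}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the head.}
We first claim that
\begin{equation}\label{eq:rows}
[G]_j\lesssim\eps2^{jn/2},\qquad0\le j\le L.
\end{equation}
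If $j>\widehat\ell$, then $|G|_j=|\tA-\A|_j\le3\tau_j$. If $j\le\widehat\ell$, then
$[G]_j=[\bar B-\A]_j\lesssim[B-\A]_j$, because $\A=\A^*$ and $\Lambda\asymp2^j$ on
the range of $\Pi_j$. In both cases Proposition~\ref{prop:coarse}(i) gives
\eqref{eq:rows}.

Since $G$ is self-adjoint, $E_\ell GE_\ell=G_1+G_2^*$, where
\[
G_1=\sum_{l\le j\le\ell}\Pi_jG\Pi_l,\qquad G_2=\sum_{l<j\le\ell}\Pi_jG\Pi_l .
\]
The numbers $a,b$ are symmetric in $(t,t')$, so it suffices to bound $G_1$ and
$G_2$ in $\|\cdot\|_{t,t'}$ without assuming any order between $t$ and $t'$. Put
$a'=n/2-r_2-t'\le a$. By \eqref{eq:rows},
\[
\|\Pi_jG\Pi_l\|_{t,t'}\lesssim\eps\,2^{a'j+(r_1-t)l}=\eps\,2^{a'(j-l)+bl},
\qquad l\le j\le\ell .
\]
Summing all blocks gives the bound $\eps2^{C_0\ell}$, with $C_0$ independent of
$\kappa$. If $a'<0$ and $b\le0$, the block diagonal $j-l=d$ has norm
$\lesssim\eps2^{a'd}$, and the sum over $d\ge0$ is $O(\eps)$. If $a'=0$ and
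$b\le0$, then $t\ge r_1$, and \eqref{eq:rows} shows that each block row of $G_1$
or $G_2$ has norm $O(\eps)$. These rows have orthogonal ranges, so their sum has
norm $O(\eps\sqrt{\ell+1})$. We conclude that
\[
\|E_\ell GE_\ell\|_{t,t'}\lesssim
\begin{cases}
\eps&\text{in regime (II)},\\
\eps\sqrt L&\text{in regime (III)},\\
\eps^{1-C_0\kappa/(2n)}&\text{in every regime}.
\end{cases}
\]

\smallskip\noindent\textbf{Step 3: the tail.}
In regimes (II) and (III) we have $s-\beta\ge n$. Proposition~\ref{prop:tail}
bounds the tail in \eqref{eq:split} by
$\eps^{1-\kappa/4}2^{-\ell n}\lesssim\eps$. In regimes (I) and (IV), it bounds the
tail by $\eps^{s/\beta}$ and $\eps^{1-\eta}$, respectively. In these two regimes
we choose $\kappa$ so small that the head satisfies the same bound.
\end{proof}

\begin{proposition}[First stage]\label{prop:coarse}
Let $\A$ belong to a bounded class and let $\eps$ be small. With probability at
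least $1-\delta/4$:
\begin{enumerate}[label=(\roman*)]
\item for $0\le j\le L$, we have $|G|_j\asymp[G]_j$ for all $G$, and
$|B-\A|_j\le\tau_j$;
\item for $j\ge1$, we have $2^{-Cj/L}\le\sigma_j/(\eps2^{j(r+\beta)})\le2^{Cj/L}$;
\item if the class is elliptic, then $j_1$ exists and
$|\widehat\beta-\beta|\le C/L$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Tail of the second stage]\label{prop:tail}
Let $\A$ belong to an elliptic class and let $\eps$ be small. There is an event of
probability at least $1-\delta/2$, contained in that of
Proposition~\ref{prop:coarse}, on which the following holds. Fix $t,t'$ with
$s>0$ and $\kappa,\theta\in(0,1)$. If $\eps$ is small enough in terms of these
numbers, then for all integers $\ell\in[\kappa L,L]$,
\[
\|(\tA-\A)^{>\ell}\|_{t,t'}\lesssim
\begin{cases}
\eps^{s/\beta}&\text{if }s<\beta,\\
\eps^{1-\theta}\,2^{-\ell(s-\beta)}&\text{if }s\ge\beta.
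\end{cases}
\]
The same holds for every bounded class if $\widehat\beta$ is replaced by $\beta$
and $\tA$ by the operator \eqref{eq:synthesis}.
\end{proposition}

\section{Minimax Lower Bounds}\label{sec:lower}

\subsection{Second Main Result}

\begin{theorem}\label{thm:lower}
Let $t+t'>r$, and let $\A_0\in\OPS^r(\M)$ be real, self-adjoint and coercive. Fix
any distributions satisfying Assumption~\ref{ass}.
\begin{enumerate}[label=(\roman*)]
\item There is an elliptic class $\B\ni\A_0$ such that, whenever $\eps\le1$,
\[
\mathfrak R_{N,\delta}(\B)\gtrsim\eps^{s/\max\{s,\beta\}} .
\]
\item Let $g_N\ge1$. Suppose either that $a=0$ and $g_N=o(\sqrt{\log N})$, or
that $\max\{a,b\}>0$ and $g_N=N^{o(1)}$. Then there is an elliptic class $\B$,
independent of $N$ and consisting of smoothing perturbations of $\A_0$, such that
\[
\mathfrak R_{N,1/8}(\B)\ge g_NN^{-1/2}\qquad\text{for all large }N.
\]
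\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
In regimes (I) and (II), the minimax error is of exact order $\eps^{s/\beta}$ and
$\eps$, jointly in $N$ and $\delta$, on every elliptic class containing the one in
part (i). In the other two regimes, sharpness refers to bounds valid for all
elliptic classes at fixed confidence. In (III) the factor $\sqrt{\log N}$ cannot
be replaced by one of smaller order. In (IV) the arbitrarily small power of $N$
cannot be replaced by any subpolynomial factor.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Let $V$ be a finite linear combination of the $e_k\otimes e_l$. By
Assumption~\ref{ass}, the Cameron--Martin norm of $w$ is equivalent to the
$H^{r_2}$ norm. Conditioning on the inputs gives
\begin{equation}\label{eq:KL}
\mathrm{KL}(\mathbb P_{\A+V}\,\|\,\mathbb P_\A)\lesssim N\,\E\|Vu\|^2_{H^{r_2}}
\lesssim N\|\Lambda^{r_2}V\Lambda^{-r_1}\|_\HS^2 .
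\end{equation}

\smallskip\noindent\textbf{Step 1: two hypotheses.}
Take $\psi\in C_c^\infty((1/2,2))$ with $\psi\ge0$ and $\psi(1)=1$. The operators
$V_k=\lambda_k^r\psi(\Lambda/\lambda_k)$ are nonnegative and form a bounded subset
of $\OPS^r(\M)$. Thus $\B=\{\A_0+\vartheta V_k:0\le\vartheta\le1,\ k\ge1\}$ is an
elliptic class. Testing on $e_k$ and using Weyl's law, we find
\[
\|V_k\|_{t,t'}\ge\lambda_k^{-s},\qquad
\|\Lambda^{r_2}V_k\Lambda^{-r_1}\|_\HS^2\lesssim\lambda_k^{n+2(r+r_2-r_1)}
=\lambda_k^{-2\beta}.
\]
Let $c>0$ be small. If $s\ge\beta$, take $k=1$ and $\vartheta=c\eps$. If $s<\beta$,
take $\lambda_k\asymp\eps^{-1/\beta}$ and $\vartheta=c$. By \eqref{eq:KL}, the
divergence between the laws under $\A_0+\vartheta V_k$ and $\A_0$ is at most
$\frac14\log(1/\delta)$. Every test between two laws has maximal error at least
$\frac14e^{-\mathrm{KL}}$ \cite[Theorem 2.2]{Tsy}, and
$\frac14\delta^{1/4}>\delta$ for $\delta\le1/8$. Hence
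$\mathfrak R_{N,\delta}(\B)\ge\frac12\vartheta\lambda_k^{-s}$, proving (i).

\smallskip\noindent\textbf{Step 2: a hypercube bound.}
Suppose that finitely many operators $W_k$, of the form allowed in \eqref{eq:KL},
and weights $\pi_k>0$ satisfy
\begin{equation}\label{eq:cube}
\|\Lambda^{r_2}W_k\Lambda^{-r_1}\|_\HS^2\le2,\qquad
\Big\|\sum_k\vartheta_kW_k\Big\|_{t,t'}^2\ge\sum_k\pi_k\vartheta_k^2
\quad\text{for all real }\vartheta.
\end{equation}
Put $\Theta=\sum_k\pi_k$ and $\A_\vartheta=\A_0+cN^{-1/2}\sum_k\vartheta_kW_k$,
with $\vartheta_k\in\{0,1\}$. For small $c$, \eqref{eq:KL} and Pinsker's inequality
show that the laws at neighboring vertices have total variation distance at most
$1/4$.

Given an estimator $\hA$, let $\A_{\widehat\vartheta}$ be a nearest vertex. Under
the uniform prior, each bit of $\widehat\vartheta$ is wrong with probability at
least $3/8$. The variable $\sum_k\pi_k|\widehat\vartheta_k-\vartheta_k|$ is at most
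$\Theta$ and has mean at least $3\Theta/8$. It is therefore at least $\Theta/8$
with probability at least $1/4$. Since
$\|\A_{\widehat\vartheta}-\A_\vartheta\|_{t,t'}\le2\|\hA-\A_\vartheta\|_{t,t'}$,
every class $\B$ containing the hypercube satisfies
\begin{equation}\label{eq:assouad}
\mathfrak R_{N,1/8}(\B)\ge c\sqrt{\Theta/(32N)} .
\end{equation}

\smallskip\noindent\textbf{Step 3: smoothing hypercubes.}
For integers $l\ge1$ and $D\ge2$, take
\[
W_k=\lambda_l^{r_1}\lambda_k^{-r_2}(e_k\otimes e_l+e_l\otimes e_k),
\qquad l<k\le l+D .
\]
The squared Hilbert--Schmidt norm in \eqref{eq:cube} is
$1+(\lambda_l/\lambda_k)^{2(r_1+r_2)}\le2$. The $W_k$ are self-adjoint, so in
checking the second condition we may assume $t'\le t$. Testing on $e_l$ verifies
it with $\pi_k=\lambda_l^{2(r_1-t)}\lambda_k^{-2(r_2+t')}$. For $l=1$ we obtain
$\Theta\asymp\sum_{k\le D}k^{2a/n-1}$, and for $l=D$ we obtain
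$\Theta\asymp D^{2b/n}$.

Thus $\Theta\asymp\log D$ is available if $a=0$, and
$\Theta\asymp D^{2\max\{a,b\}/n}$ is available if $\max\{a,b\}>0$. In the two
cases of (ii) take, respectively,
\[
D_N=\big\lceil\exp\big(g_N\sqrt{\log N}\big)\big\rceil,\qquad
D_N=\big\lceil(g_N\log N)^{n/\max\{a,b\}}\big\rceil .
\]
Then $D_N=N^{o(1)}$ and $\Theta/g_N^2\to\infty$. For every $K$, the vertices of the
$N$th hypercube satisfy
\[
\|\A_\vartheta-\A_0\|_{H^{-K}\to H^K}\le C_KN^{-1/2}D_N^{C_K}\longrightarrow0 .
\]
Hence all these perturbations together form a bounded set of smoothing operators.
For $N_0$ large, the union of the hypercubes with $N\ge N_0$ is also uniformly
coercive. This union is an elliptic class, and \eqref{eq:assouad} proves (ii).
\end{proof}

\section{Convergence Rates for General and Classical Operators}\label{sec:ext}

In this section the estimators may depend on $r,r_1,r_2,t,t'$ and $\eta$. They
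have the form
\begin{equation}\label{eq:fixed}
\hA=\tA+E_\ell(B-\tA)E_\ell,\qquad\ell=\lceil\kappa L\rceil,
\end{equation}
where $\kappa>0$ is a small constant and $\tA$ is given by \eqref{eq:synthesis},
without symmetrization.

\subsection{Operators without Ellipticity or Symmetry}

\begin{theorem}\label{thm:general}
Let $t+t'>r$ and $\gamma:=\max\{n/2-r_2-t',\ n/2+r_1-t\}$. For every bounded class
$\B$, every $\eta>0$, and all small $\eps$,
\[
\mathfrak R_{N,\delta}(\B)\lesssim
\begin{cases}
\eps^{s/\beta}&\text{if }s<\beta,\\
\eps&\text{if }\gamma<0,\\
\eps\sqrt{\log(1/\eps)}&\text{if }\gamma=0,\\
\eps^{1-\eta}&\text{if }s\ge\beta\text{ and }\gamma>0.
\end{cases}
\]
These rates are sharp: Theorem~\ref{thm:lower} holds with ``bounded class'' in
place of ``elliptic class'', and with $\gamma=0$ and $\gamma>0$ in place of $a=0$
and $\max\{a,b\}>0$.
\end{theorem}

\begin{proof}
Use \eqref{eq:fixed} with $\widehat\beta$ replaced by $\beta$. If $\gamma\le0$,
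then $s-\beta\ge3n/2$. The tail is therefore bounded exactly as in Step 3 of the
proof of Theorem~\ref{thm:upper}.

For the head, use \eqref{eq:normal} and \eqref{eq:cov} from Appendix~\ref{app:B}.
Up to an $O(\eps^\infty)$ term,
$\Lambda^{-t'}E_\ell(B-\A)E_\ell\Lambda^{-t}$ has, given the $v_i$, the law of
$N^{-1/2}P_1\mathbf GP_2$. Here $\mathbf G$ is a standard Gaussian matrix and
\[
P_1P_1^*\asymp\Lambda^{-2(t'+r_2)}E_\ell,\qquad
P_2^*P_2\asymp\Lambda^{-2(t-r_1)}E_\ell .
\]
Chevet's inequality and Gaussian concentration \cite[Chapters 5 and 8]{Ver} give,
with probability at least $1-\delta/4$,
\[
N^{-1/2}\|P_1\mathbf GP_2\|\lesssim
\eps\big(\|P_1\|_\HS\|P_2\|+\|P_1\|\|P_2\|_\HS\big).
\]
This is always $O(\eps2^{C_0\ell})$, with $C_0$ independent of $\kappa$. If
$\gamma\le0$, both operator norms are $O(1)$, and both squared Hilbert--Schmidt
norms are $\lesssim\sum_{k\le D_\ell}k^{2\gamma/n-1}$. This sum is $O(1)$ if
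$\gamma<0$ and $O(L)$ if $\gamma=0$. Taking $\kappa$ small proves the upper bounds.

Part (i) of Theorem~\ref{thm:lower} applies as it stands. For part (ii), use one of
the following two families, indexed by $1\le k\le D$:
\[
W_k=\lambda_k^{-r_2}e_k\otimes e_1,\quad\pi_k=\lambda_k^{-2(r_2+t')};
\qquad\qquad
W_k=\lambda_k^{r_1}e_1\otimes e_k,\quad\pi_k=\lambda_k^{-2(t-r_1)} .
\]
Both satisfy \eqref{eq:cube}, and one has
$\Theta\asymp\sum_{k\le D}k^{2\gamma/n-1}$. The rest of Step 3 of that proof is
unchanged.
\end{proof}

\subsection{Classical Operators}
The lower bound in regime (I) alters the symbol on one distant frequency shell. A
classical symbol cannot be altered in this way, because its values at high
frequencies can be extrapolated from lower ones.

\begin{theorem}\label{thm:classical}
Let $\B$ be a classical class, let $t+t'\ge r$, and let $\eta>0$. Then
$\mathfrak R_{N,\delta}(\B)\lesssim\eps^{1-\eta}$ for all small $\eps$.
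\end{theorem}

The proof is in Appendix~\ref{app:C}. Smoothing perturbations preserve
classicality, so Theorem~\ref{thm:lower}(ii) shows that $\eta$ cannot be removed
when $s>0$ and $\max\{a,b\}>0$.

\begin{example}[Green's operators and solvers]
Take $n=3$, $r=-2$, $t=t'=0$, $r_1=4$ and $r_2=2$. The rate in \cite{CS1} is at
best $N^{-1/4}\log^{3/2}N$. Here $s=2$ and $\beta=5/2$, so the minimax rate over
elliptic classes is $N^{-2/5}$. The inverse of an invertible second-order elliptic
differential operator with smooth coefficients is classical, and is learned at
the rate $N^{-1/2+\eta}$.

For any coercive classical $\A$ of order $r$, we may take $t=t'=r/2$ in
Theorem~\ref{thm:classical}. A Neumann series then shows that, with probability
at least $1-\delta$, the operator $\hA:H^{r/2}\to H^{-r/2}$ is invertible and
\[
\|\hA^{-1}f-\A^{-1}f\|_{H^{r/2}}\lesssim\eps^{1-\eta}\|f\|_{H^{-r/2}}
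\qquad\text{for all }f\in H^{-r/2}.
\]
\end{example}

\section{Conclusions, Discussion, and Future Directions}\label{sec:conclusion}

Two effects govern the difficulty of learning a PDO. The polynomial rate is set by
the frequency at which an entire dyadic shell of the symbol is lost in the noise.
The subpolynomial corrections to $N^{-1/2}$ come from the smoothing part of the
operator.

\paragraph{Computation}
Our results concern statistical error. We have not analyzed the running time of
\eqref{eq:estimator} or the effect of discretizing the data, and we claim no
improvement on the cost bounds of \cite{CS1}.

\paragraph{Finite smoothness}
Our proofs use the infinite smoothness built into $\OPS^r$. The minimax rates for
symbols with a prescribed finite number of derivatives are not determined here.

\appendix

\section{Auxiliary Materials for Section \ref{sec:symbol}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
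For distributions supported in $[-4,4]^n$, the Sobolev norms of $\M$ and of the
chart are equivalent. The Riemannian density is smooth and positive. Treating real
and imaginary parts separately, we obtain from Assumption~\ref{ass} that
\begin{equation}\label{eq:localcov}
\E\Big|\int gu\,dx\Big|^2\asymp\|g\|^2_{H^{-r_1}(\R^n)},\qquad
\E\Big|\int gw\,dx\Big|^2\asymp\|g\|^2_{H^{-r_2}(\R^n)}
\end{equation}
for all smooth complex $g$ supported in that cube.

(i) On $2^jQ$ we have $\jb\xi\asymp2^j$, which gives the bound for $S$. Next,
$T_{j\mu}v(\xi)=h_q(2^{-j}\xi)\F(\omega v)(\xi-p)$, and $|h_q|=|Q|^{-1/2}$ on $Q$.
The second bound follows from Peetre's inequality
$\jb{\xi-p}^{-t}\lesssim\jb p^{|t|}\jb\xi^{-t}$.

(ii) Take $\omega_0\in C_c^\infty((-2,2)^n)$ equal to one near $[-1,1]^n$. The
operator $\chi\A(1-\omega_0)$ is smoothing, so $R_j:=Y_j\A(1-\omega_0)$ satisfies
the stated bound. Let $P=\chi\A\omega_0$, regarded as an operator on $\R^n$, and let
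$P^\top$ be its transpose. Then
\[
\F(Pv)(\xi)=(2\pi)^{-n/2}\int e^{-\ii x\cdot\xi}\,\mathsf a(x,\xi)\,v(x)\,dx,
\qquad
\mathsf a(x,\xi):=e^{\ii x\cdot\xi}\big(P^\top e^{-\ii\langle\cdot,\xi\rangle}\big)(x).
\]
The function $\mathsf a(x,-\xi)$ is the symbol of $P^\top$. It has order $r$ and
vanishes for $x\notin\operatorname{supp}\omega_0$. Hence
\begin{equation}\label{eq:gj}
\mathsf g_j(x,\zeta):=\varphi(\zeta)\,\mathsf a(x,2^j\zeta)
\end{equation}
is compactly supported in $(-2,2)^n\times\operatorname{int}Q$, and each of its
derivatives is $O(2^{jr})$. Let $c_{j\mu}$ be its coefficients in the basis
$e^{\ii p\cdot x}h_q(\zeta)$ of $L^2([-\pi,\pi]^n\times Q)$. Integration by parts
gives $|c_{j\mu}|\lesssim2^{jr}\jb\mu^{-K}$. Since $2\pi-2>4$, the periodization of
$\mathsf g_j$ in $x$ agrees with $\mathsf g_j$ on the support of $\omega$. Thus
\[
\mathsf g_j(x,\zeta)=\omega(x)\sum_\mu c_{j\mu}e^{\ii p\cdot x}h_q(\zeta)
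\qquad\text{on }\R^n\times Q,
\]
which gives $Y_j\A\omega_0=\sum_\mu c_{j\mu}T_{j\mu}$. The series converges in norm
by (i).

(iii) The upper bound follows by integrating over $\xi\in2^jQ$, using
\eqref{eq:localcov} and
\[
\|\omega e^{\ii(p-\xi)\cdot x}\|_{H^{-r_1}}\lesssim\jb{\xi-p}^{-r_1}
\lesssim\jb p^{r_1}2^{-jr_1}.
\]
For the lower bound, put
\[
y_p(\xi)=\sum_qd_{(p,q)}h_q(2^{-j}\xi),\qquad
g_\xi(x)=\omega(x)\sum_py_p(\xi)e^{\ii(p-\xi)\cdot x}.
\]
Then $\sum_\mu d_\mu T_{j\mu}u(\xi)=(2\pi)^{-n/2}\int g_\xi u\,dx$. Because
$\omega=1$ on a full period, $\|g_\xi\|_{L^2}\gtrsim\|y(\xi)\|_{\ell^2}$. Because
$|p-\xi|\lesssim2^j$, the Leibniz rule and Parseval's identity give
$\|g_\xi\|_{H^k}\lesssim2^{jk}\|y(\xi)\|_{\ell^2}$ for integers $k\ge0$. By
interpolation this holds for $k=r_1$ as well. Therefore
\[
\|g_\xi\|_{H^{-r_1}}\ge\frac{\|g_\xi\|_{L^2}^2}{\|g_\xi\|_{H^{r_1}}}
\gtrsim2^{-jr_1}\|y(\xi)\|_{\ell^2}.
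\]
Now use \eqref{eq:localcov} and
$\int_{2^jQ}\|y(\xi)\|_{\ell^2}^2\,d\xi=2^{jn}\sum_\mu|d_\mu|^2$.

(iv) By \eqref{eq:localcov}, the second moment is
$\lesssim\|S(\bar\varphi(2^{-j}\cdot)y)\|^2_{H^{-r_2}}$. Apply (i).
\end{proof}

\section{Auxiliary Materials for Section \ref{sec:upper}}\label{app:B}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
Let $g_1,\dots,g_D$ be jointly centered Gaussian elements of a separable Hilbert
space, and put $g(d)=\sum_kd_kg_k$ for $d\in\R^D$. Take $m\ge CD$ independent
copies $g^{(i)}$ of this family. With probability at least $1-2e^{-cm}$,
\[
\tfrac12\E\|g(d)\|^2\le\frac1m\sum_{i=1}^m\|g^{(i)}(d)\|^2\le\tfrac32\E\|g(d)\|^2
\qquad\text{for all }d\in\R^D.
\]
The constants $c,C>0$ are universal.
\end{lemma}

\begin{proof}
After removing the null space and changing coordinates, we may assume
$\E\|g(d)\|^2=|d|^2$. For a unit vector $d$, the variable $\|g(d)\|^2$ is a
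countable convex combination of $\chi_1^2$ variables. Its sub-exponential norm is
therefore bounded by a universal constant. By Bernstein's inequality
\cite[Theorem 2.8.1]{Ver}, the empirical mean differs from one by more than $1/4$
with probability at most $2e^{-c'm}$. Take a union bound over a $1/4$-net of the
sphere with at most $9^D$ points. The norm of a quadratic form is at most twice
its largest absolute value on the net.
\end{proof}

We apply the lemma $O(L^2)$ times, with $m\ge N/2$ and
$D\lesssim2^{2nL}\le\sqrt N$. Complex coefficients are counted as pairs of real
ones. Since $L\le\log_2N$, the total failure probability $O(L^2e^{-cN/2})$ is at
most $\delta/8$ when $\eps$ is small.

\subsection{Low-Frequency Regression}

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
Put $v=E_{2L}u$, and let $o=E_L\A(I-E_{2L})u$ be the omitted part of the signal.
For large $K$, \eqref{eq:JB} and the boundedness of $\A:H^{-K}\to H^{-K-r}$ give
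\[
\|o\|\lesssim2^{L(K+r)}\,2^{-2L(K-n)}\,\|u\|_{H^{-n}}.
\]
Thus $\E\|o\|^2=O(\eps^\infty)$. By joint Gaussianity, $o=Hv+o'$, where $H$ is a
deterministic matrix and $o'$ is independent of $v$. Both $\E\|Hv\|^2$ and
$\E\|o'\|^2$ are at most $\E\|o\|^2$. The covariance of $v$ is
$\gtrsim2^{-4Lr_1}E_{2L}$, so $\|H\|=O(\eps^\infty)$. We have obtained an exact
Gaussian linear model
\[
E_Lf=(E_L\A E_{2L}+H)v+(o'+E_Lw).
\]
Its error is independent of $v$ and has covariance
$\Sigma\asymp\Lambda^{-2r_2}E_L$. The distribution theory of least squares
\cite[Section 8.2]{And} says that, conditionally on the $v_i$,
\begin{equation}\label{eq:normal}
B-E_L\A E_{2L}-H\ \overset{d}{=}\ N^{-1/2}\,\Sigma^{1/2}\,\mathbf G\,\Gamma^{1/2},
\end{equation}
with $\mathbf G$ a standard Gaussian matrix. It also says that $\widehat\Sigma$ has
the law of the empirical second moment of $N-D_{2L}$ independent
$\mathcal N(0,\Sigma)$ vectors. Lemma~\ref{lem:conc} gives, outside an event of
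probability $\delta/8$,
\begin{equation}\label{eq:cov}
\Gamma\asymp\Lambda^{2r_1}E_{2L},\qquad
\tfrac12\Sigma\preceq\widehat\Sigma\preceq\tfrac32\Sigma,\qquad
\Sigma\asymp\Lambda^{-2r_2}E_L .
\end{equation}
Compressing these inequalities gives $\Gamma_j\asymp\Lambda^{2r_1}E_j$ and
$\widehat\Sigma_j\asymp2^{-2jr_2}\Pi_j$. Hence $|\cdot|_j\asymp[\cdot]_j$. Also
$\|\widehat\Sigma_L\|\|\Gamma_L\|\asymp2^{2L(r_1-r_2)}$, which proves (ii).

Put $\Sigma_j=\Pi_j\Sigma\Pi_j$. By \eqref{eq:normal},
\[
\mathbf G_j:=\sqrt N\,\Sigma_j^{-1/2}\,\Pi_j(B-\A-H)E_j\,\Gamma_j^{-1/2}
\]
is a standard Gaussian matrix with both dimensions at most $D_j$. Thus
$\mathbb P(\|\mathbf G_j\|>2\sqrt{D_j}+y)\le e^{-y^2/2}$. Taking
$y=3\sqrt{D_j\log(1/\delta)}$, we get $\|\mathbf G_j\|\le5\eps\sqrt{ND_j}$ for all
$j$, outside an event of probability $\sum_j\delta^{4D_j}\le\delta/8$. Since
$\|\widehat\Sigma_j^{-1/2}\Sigma_j^{1/2}\|\le\sqrt2$,
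\[
|B-\A|_j\le5\sqrt2\,\eps\sqrt{D_j}+O(\eps^\infty)\le\tau_j .
\]
This proves (i).

Finally, suppose the class is elliptic. Boundedness of $\A:H^{r_1}\to H^{r_1-r}$
gives $[\A]_j\lesssim2^{j(r+r_2-r_1)}$. The inequality
$\langle\A e_k,e_k\rangle\gtrsim\lambda_k^r$, for $e_k$ in the range of $\Pi_j$,
gives the reverse bound. Hence
\[
|\A|_j\asymp2^{-j(\beta+n/2)},\qquad
|\A|_j/\tau_j\asymp\eps^{-1}2^{-j(\beta+n)}.
\]
Fix $c\in(0,1]$ with $c|\beta+n|\le n$. At $j=\lceil cL\rceil$ the last ratio is
$\gtrsim\eps^{-1/2}$, and so exceeds $3$. By (i), $j_1$ exists and $j_1\ge cL$.
Moreover, $|B-\A|_{j_1}\le\tau_{j_1}\le\frac12|B|_{j_1}$, so
$|B|_{j_1}\asymp|\A|_{j_1}$. Taking logarithms in \eqref{eq:pilot} gives
$|\widehat\beta-\beta|\lesssim1/j_1\lesssim1/L$.
\end{proof}

\subsection{Symbol Regression}
The relative noise level at scale $j$ and the critical scale are
\[
z_j:=\eps2^{j\beta},\qquad
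J:=\begin{cases}\beta^{-1}\log_2(1/\eps)&\text{if }\beta>0,\\
0&\text{if }\beta\le0.\end{cases}
\]
Note that $J\lesssim L$. The union bound in the next lemma is weighted by the
distance from $J$. This is what avoids a logarithmic loss in regime (I).

\begin{lemma}[Reduction to a sequence model]\label{lem:sequence}
Let $\A$ belong to a bounded class and let $\eps$ be small. With probability at
least $1-\delta/4$, for all cells, $1\le j\le L^2$ and $\mu\in I_j$, we have
$\check c_{j\mu}=c_{j\mu}+\mathsf b_{j\mu}+Z_{j\mu}$, where for every $K$
\[
|\mathsf b_{j\mu}|\lesssim2^{jr}2^{-K\min\{j,L\}},\qquad
|Z_{j\mu}|\lesssim2^{jr}z_j\sqrt{\log(2+|\mu|+|j-J|)} .
\]
\end{lemma}

\begin{proof}
Define $X:\mathbb C^{I_j}\to\cH_j^N$ by $Xd=(\sum_\mu d_\mu T_{j\mu}u_i)_{i\le N}$,
and let $X^+$ be its pseudoinverse. Put
$R_j'=R_j+\sum_{\mu\notin I_j}c_{j\mu}T_{j\mu}$. By
Proposition~\ref{prop:symbol}(ii)--(iii), Minkowski's inequality, and
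$\E\|u\|_{H^{-n}}^2<\infty$,
\[
(\E\|R_j'u\|^2)^{1/2}\lesssim2^{j(r+n/2-r_1)}2^{-K\min\{j,L\}}.
\]
We have $|I_j|\lesssim2^{2nL}$. Apply Lemma~\ref{lem:conc} to
$\sum_\mu d_\mu T_{j\mu}u$ and to $R_j'u$, and use
Proposition~\ref{prop:symbol}(iii). Outside an event of probability $\delta/8$
that depends only on the inputs, every $X$ is injective and
\[
\|X^+\|\lesssim N^{-1/2}2^{j(r_1-n/2)},\qquad
\sum_i\|R_j'u_i\|^2\le\tfrac32N\,\E\|R_j'u\|^2 .
\]
The decomposition holds with $\mathsf b_j=X^+(R_j'u_i)_i$ and $Z_j=X^+(Y_jw_i)_i$,
and the bound on $\mathsf b_j$ follows.

Given the inputs, $Z_{j\mu}$ has centered Gaussian real and imaginary parts. By
Proposition~\ref{prop:symbol}(iv), its conditional second moment is
\[
\lesssim2^{-2jr_2}\|X^+\|^2\lesssim N^{-1}2^{2j(r+\beta)}
=\frac{(2^{jr}z_j)^2}{\log(1/\delta)} .
\]
For any $M$, the asserted bound on $Z_{j\mu}$, with a sufficiently large constant,
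therefore fails with probability at most $4(2+|\mu|+|j-J|)^{-M\log(1/\delta)}$. For
large $M$, the sum over all cells, $j$ and $\mu$ is at most $\delta/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Work on the intersection of the events in Proposition~\ref{prop:coarse} and
Lemma~\ref{lem:sequence}. In both versions of the proposition,
$|\widehat\beta-\beta|\le C/L$.

\smallskip\noindent\textbf{Step 1: coefficients.}
We claim that, for all $k,K\ge0$ and $\theta_0\in(0,1)$, there is $C$ such that for
every $j\ge1$
\begin{equation}\label{eq:nu}
2^{-jr}\sum_{\mu\in\Z^{2n}}\jb\mu^k|\widehat c_{j\mu}-c_{j\mu}|\lesssim
\nu_j:=2^{Cj/L}\Big(\jb{j-J}\min\{1,z_j\}^{1-\theta_0}+2^{-K\min\{j,L\}}\Big).
\end{equation}
If $j\notin\cK$, the left side is $O(1)$. In this case either
$z_j\ge2^{-C'j/L}$ or $j>L^2$. Each possibility gives $\nu_j\ge1$ when $C$ is large.

Let $j\in\cK$, so that $z_j\le2^{C'j/L}\min\{1,z_j\}$. Soft thresholding at level
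$y$ is $1$-Lipschitz. When $|Z|\le y$, it maps $c+Z$ to within $2\min\{|c|,y\}$ of
$c$. Therefore, for $\mu\in I_j$,
\[
|\widehat c_{j\mu}-c_{j\mu}|\le2\min\{|c_{j\mu}|,\sigma_j\jb\mu\}
+|\mathsf b_{j\mu}|+\big(|Z_{j\mu}|-\sigma_j\jb\mu\big)_+ .
\]
We sum the three terms with weights $2^{-jr}\jb\mu^k$, using
Proposition~\ref{prop:coarse}(ii).
\begin{itemize}
\item The minimum is at most $|c_{j\mu}|$, and at most
$|c_{j\mu}|^{\theta_0}(\sigma_j\jb\mu)^{1-\theta_0}$. By the rapid decay of
$c_{j\mu}$, it contributes $\lesssim2^{Cj/L}\min\{1,z_j\}^{1-\theta_0}$.
\item The terms $\mathsf b_{j\mu}$, and the coefficients with $\mu\notin I_j$,
contribute $\lesssim2^{-K\min\{j,L\}}$. Here we apply Lemma~\ref{lem:sequence} and
Proposition~\ref{prop:symbol}(ii) with $K+k+2n+1$ in place of $K$.
\item Use $(|Z|-y)_+\le|Z|^{m+1}y^{-m}$ with $m=k+2n+2$, together with
\[
\log^{(m+1)/2}(2+|\mu|+|j-J|)\lesssim\jb\mu\jb{j-J}.
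\]
The last term then contributes $\lesssim2^{Cj/L}\jb{j-J}z_j$.
\end{itemize}
These bounds prove \eqref{eq:nu}.

\smallskip\noindent\textbf{Step 2: operators.}
Define $\cE_0=-S_0\A$ and, for $j\ge1$,
\begin{equation}\label{eq:Ej}
\cE_j=\sum_\alpha S^\alpha\Big(\sum_\mu
(\widehat c^{\,\alpha}_{j\mu}-c^\alpha_{j\mu})T^\alpha_{j\mu}-R_j^\alpha\Big).
\end{equation}
Define $\nu_0$ by the formula in \eqref{eq:nu}, so that $\nu_0\ge1$.
Proposition~\ref{prop:symbol} and \eqref{eq:nu} give, for \emph{all} real
$t_1,t_1'$,
\begin{equation}\label{eq:Ebound}
\|\cE_j\|_{t_1,t_1'}\lesssim2^{-j(t_1+t_1'-r)}\nu_j,\qquad j\ge0,
\end{equation}
where the constant $C$ in $\nu_j$ may depend on the indices. These bounds survive
taking real parts and self-adjoint parts. After doing to $\cE_j$ what was done in
the definition of $\tA$, we have $\tA-\A=\sum_{j\ge0}\cE_j$ by
\eqref{eq:resolution}.

Write $\cE_j^{>\ell}=(I-E_\ell)\cE_j+E_\ell\cE_j(I-E_\ell)$. For $j<\ell$, use
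\eqref{eq:JB} and apply \eqref{eq:Ebound} with indices $(t,t'-K)$ and $(t-K,t')$.
For $j\ge\ell$, use the indices $(t,t')$. We obtain
\begin{equation}\label{eq:sum}
\|(\tA-\A)^{>\ell}\|_{t,t'}\lesssim\sum_{j\ge0}2^{-K(\ell-j)_+-js}\,\nu_j .
\end{equation}

\smallskip\noindent\textbf{Step 3: summation.}
Since $\ell\le L$, the bounds to be proved are at least $\eps^M$ for some fixed $M$.
Let $C_1\ge1$. For $j>C_1L$ and small $\eps$, we have $\nu_j\lesssim2^{js/2}$. These
terms contribute $O(2^{-C_1Ls/2})$ to \eqref{eq:sum}, which is $O(\eps^M)$ when
$C_1$ is large.

For $j\le C_1L$, the factor $2^{Cj/L}$ is bounded. Since
$(\ell-j)_++\min\{j,L\}\ge\ell\ge\kappa L$, the second summand of $\nu_j$
contributes $O(L2^{-K\kappa L})$. This is $O(\eps^M)$ when $K$ is large. It remains
to bound
\[
\Xi:=\sum_{j\le C_1L}2^{-K(\ell-j)_+-js}\,\jb{j-J}\min\{1,z_j\}^{1-\theta_0}.
\]

If $s<\beta$, then $z_j=2^{\beta(j-J)}$. Choose $\theta_0$ with
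$(1-\theta_0)\beta>s$. Then
\[
\Xi\le2^{-Js}\Big(\sum_{j\le J}\jb{j-J}2^{-((1-\theta_0)\beta-s)(J-j)}
+\sum_{j>J}\jb{j-J}2^{-s(j-J)}\Big)\lesssim2^{-Js}=\eps^{s/\beta}.
\]

If $s\ge\beta$, take $K\ge s-\beta$, so that
$2^{-K(\ell-j)_+-js}z_j\le\eps2^{-\ell(s-\beta)}$ for every $j$. For $j\le C_1L$ we
have $\jb{j-J}\lesssim L$ and $z_j\ge\eps^{C_2}$, with $C_2$ independent of
$\theta_0$. Hence $\Xi\lesssim L^2\eps^{1-C_2\theta_0}2^{-\ell(s-\beta)}$. Choosing
$C_2\theta_0<\theta$ completes the proof.
\end{proof}

\section{Auxiliary Materials for Section \ref{sec:ext}}\label{app:C}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We use \eqref{eq:fixed}, with extrapolated coefficients in \eqref{eq:synthesis}.
Fix a small $\kappa\in(0,1)$ and then a large integer $K$. For small $\eps$, we have
$\ell+K\le L$.

\smallskip\noindent\textbf{Step 1: extrapolation.}
Insert the first $K$ homogeneous terms of $\mathsf a$ into \eqref{eq:gj} and take
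Fourier coefficients. This gives polynomials $\mathsf p_\mu$ of degree less than $K$
such that
\begin{equation}\label{eq:poly}
|2^{-jr}c_{j\mu}-\mathsf p_\mu(2^{-j})|\lesssim2^{-jK}\jb\mu^{-K'}
\qquad\text{for every }K'.
\end{equation}
Let $\mathcal L_0,\dots,\mathcal L_{K-1}$ be the Lagrange polynomials for the nodes
$1,2^{-1},\dots,2^{-(K-1)}$. Extend $\check c_{j\mu}$ and $Z_{j\mu}$ by zero outside
$I_j$. Set $\widehat c_{j\mu}=\check c_{j\mu}$ for $j<\ell$, and
\[
\widehat c_{j\mu}:=2^{jr}\sum_{m=0}^{K-1}\mathcal L_m(2^{\ell-j})\,
2^{-(\ell+m)r}\,\check c_{\ell+m,\mu}\qquad\text{for all }j\ge\ell .
\]
This formula reproduces the sequence $2^{jr}\mathsf p_\mu(2^{-j})$. Its weights
$\mathcal L_m(2^{\ell-j})$ are bounded, because $2^{\ell-j}\in(0,1]$.

Work on the event of Lemma~\ref{lem:sequence}. Write
$\widehat c_{j\mu}-c_{j\mu}=d'_{j\mu}+d''_{j\mu}$, where $d''$ collects the
contributions of the variables $Z$. The lemma, \eqref{eq:poly}, and the decay of
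$c_{j\mu}$ give, for every $k\ge0$ and $j\ge1$,
\[
2^{-jr}\sum_\mu\jb\mu^k|d'_{j\mu}|\lesssim2^{-K\min\{j,\ell\}},\qquad
2^{-jr}\sum_\mu\jb\mu^{|t|+1}|d''_{j\mu}|\lesssim\eps L\,2^{C_3\ell}.
\]
Here $C_3=|\beta|+|t|+2n+1$ does not depend on $K$ or $\kappa$.

\smallskip\noindent\textbf{Step 2: summation.}
Split \eqref{eq:Ej} accordingly as $\cE_j=\cE_j'+\cE_j''$, placing $R_j$ and $\cE_0$
in the first part. As in \eqref{eq:sum}, and since $s\ge0$,
\[
\sum_{j<\ell}\|(\cE_j')^{>\ell}\|_{t,t'}\lesssim\ell\,2^{-K\ell}.
\]
Put $F_j=\cE_j''$ for $j<\ell$ and $F_j=\cE_j$ for $j\ge\ell$, and let
$\nu=2^{-K\ell}+\eps L2^{C_3\ell}$. Proposition~\ref{prop:symbol} gives
$\|F_j\|_{t_1,t_1'}\lesssim\nu2^{-j(t_1+t_1'-r)}$ for the four choices $t_1=t\pm1$,
$t_1'=t'\pm1$. Using the best of these for each block,
\[
\|\Pi_kF_j\Pi_l\|_{t,t'}\lesssim\nu\,2^{-js}\,2^{-|k-j|-|l-j|}.
\]
The matrix with entries $\sum_j2^{-|k-j|-|l-j|}$ has bounded row and column sums. By
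Schur's test, $\sum_jF_j$ converges weakly and has norm $O(\nu)$, even when $s=0$.
Hence
\[
\|(\tA-\A)^{>\ell}\|_{t,t'}\lesssim\ell\,2^{-K\ell}+\eps L\,2^{C_3\ell}.
\]
By the proof of Theorem~\ref{thm:general}, the head $E_\ell(B-\A)E_\ell$ has norm
$O(\eps2^{C_0\ell})$ with probability at least $1-\delta/2$. Choose $\kappa$ so that
$L2^{\max\{C_0,C_3\}\ell}\lesssim\eps^{-\eta}$, and then $K$ so that
$\ell2^{-K\ell}\lesssim\eps$. The total error is $O(\eps^{1-\eta})$ with probability
at least $1-\delta$.
\end{proof}

\end{document}
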